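\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Si}{\operatorname{Si}}

\begin{document}

\begin{frontmatter}

\title{Sharp Limits on Transient Amplification in Cold and Warm Atomic EIT Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a weak, resonant signal can be amplified when electromagnetically induced transparency (EIT) is switched on. Solving the linearized Maxwell--Bloch equations in closed form, we prove that the supremum of the amplitude gain in cold atoms, over all times and control strengths, is exactly $2-e^{-\OD/2}$ at every optical depth OD. The intensity gain is therefore always below four. The same supremum holds at any temperature for $\OD\le10$, and the amplitude gain of a warm vapor is below six at every optical depth. We also show that, without ground-state dephasing, a thick Doppler-dominated vapor asymptotically has an amplitude gain of at least $1.274$, however weak the control. These results replace limits previously inferred from simulations at selected parameters, and show that the saturation of the gain requires no optical nonlinearity.
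\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

In electromagnetically induced transparency (EIT), a control field makes an opaque atomic medium transmit a weak signal~\cite{Boller,Fleischhauer}. If the control is applied suddenly, the transmission rings before it settles, and the output can briefly exceed the input. The size of this overshoot matters for optical switches and for proposals of transient lasing without inversion.

Early theory addressed the energy needed to prepare EIT~\cite{HarrisLuo} and the transient response of a single atom~\cite{LiXiao,Zhu}. Experiments in cold rubidium then observed the turn-on transient~\cite{Chen} and its gain~\cite{Echaniz}. Greentree \textit{et al.}~\cite{Greentree} solved the optical Bloch equations (OBE) for this problem by Laplace transform, assuming an optically thin sample.

Thick samples have been treated analytically when the \textit{signal} is switched. Crisp~\cite{Crisp} found the Bessel-function response of a two-level absorber. Jeong and Du~\cite{JeongDu} and Macke and S\'egard~\cite{Macke} gave asymptotic step responses of an EIT medium under constant control, the latter including an Airy-type overshoot. Switching a signal off releases a coherent flash~\cite{Chalony}. Kwong \textit{et al.} showed that the initial intensity of the flash is at most four times the input, or nine times after a phase jump~\cite{Kwong14,Kwong15}. Those bounds follow from the continuity of the scattered field at the instant of switching. When the \textit{control} is switched, the gain develops later and in a medium that has changed, so that argument does not apply.

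The closest work is that of MacRae and Kupchak~\cite{MK}, who simulated transient EIT with the Maxwell--Bloch equations (MBE). At optical depth $\OD=8$ they found a gain near $1.25$, against more than $800$ from the spatially uniform OBE. They attributed the reduction to nonlinearity, control depletion and phase shifts, and concluded that Doppler broadening lowers the achievable gain further. Their simulations leave open whether other parameters give large gain.

In this work we answer that question for a weak resonant signal. Let $G=\sup_t|\Omega_{\rm out}(t)/\Omega_{\rm in}|$ be the peak amplitude gain and $\Omega_c$ the control Rabi frequency. Our main result is
\begin{equation}
\boxed{\;\sup_{\Omega_c}G=2-e^{-\OD/2}\;}
\label{eq:main}
\end{equation}
for cold atoms at every optical depth (Section~\ref{sec:cold}). In Section~\ref{sec:warm} we prove the same identity at any temperature for $\OD\le10$, prove $G<6$ at any temperature and optical depth, and show that a thick vapor amplifies even with a weak control. All results are analytic.

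\section{Including Propagation in Closed Form}
\label{sec:model}

\textbf{The model} is the $\Lambda$ system of Ref.~\cite{MK}, taken to first order in the signal. The signal couples the populated state $|1\rangle$ to the excited state $|3\rangle$, and the control couples the empty state $|2\rangle$ to $|3\rangle$. The beams copropagate and are resonant with atoms at rest. A moving atom sees the same detuning $\Delta$ on both transitions. Brackets $\langle\cdot\rangle$ denote the average over a centered Gaussian distribution of $\Delta$ with standard deviation $\sigma$, and cold atoms have $\sigma=0$. The optical and ground-state coherences decay at rates $\gamma_o>0$ and $\gamma$. We assume $0\le\gamma\le\gamma_o$, as is usual in EIT.

Write the signal Rabi frequency as $\Omega_{\rm in}E$, and put $\rho_{31}=i\Omega_{\rm in}p/2$, $\rho_{21}=-\Omega_{\rm in}q/2$ and $w=\Omega_c/2$. With $t$ the co-moving time and $z\in[0,1]$ the scaled position, the MBE are
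\begin{equation}
\partial_zE=-b\langle p\rangle,\qquad
\partial_tp=-(\gamma_o-i\Delta)p+E-wq,\qquad
\partial_tq=-\gamma q+wp,
\label{eq:mbe}
\end{equation}
with $E(0,t)=1$. The rate $b>0$ is proportional to the column density. Without the control, the medium has the Laplace-domain transfer function
\begin{equation}
H(u)=e^{-bF(u)},\qquad
F(u)=\Big\langle\frac1{u+\gamma_o-i\Delta}\Big\rangle=\int_0^\infty e^{-u\tau}m(\tau)\,d\tau,
\end{equation}
where $m(\tau)=e^{-\gamma_o\tau-\sigma^2\tau^2/2}$. The optical depth, which includes any Doppler broadening, is defined by $H_0\equiv H(0)=e^{-\OD/2}$.

The control is switched on at $t=0$, after the signal has reached its linear steady state:
\begin{equation}
E(z,0)=e^{-bzF(0)},\qquad p(z,0)=\frac{E(z,0)}{\gamma_o-i\Delta},\qquad q(z,0)=0 .
\end{equation}
This describes illumination that is long compared with the two-level transient and short compared with optical pumping by the signal.

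\textbf{The exact solution} follows by Laplace transformation in $t$. With $u=s+w^2/(s+\gamma)$, the atomic equations give $(u+\gamma_o-i\Delta)\hat p=\hat E+p(z,0)$. Averaging with partial fractions,
\begin{equation}
\partial_z\hat E=-bF(u)\hat E-b\,\frac{F(0)-F(u)}{u}\,e^{-bzF(0)} .
\end{equation}
The solution with $\hat E(0,s)=1/s$ is $(1/s-1/u)e^{-bzF(u)}+e^{-bzF(0)}/u$. The output $E(t)\equiv E(1,t)$ therefore has the transform
\begin{equation}
\hat E(s)=\frac{H_0}{s}+\frac{w^2\hat f(u)}{s(s+\gamma)},\qquad
\hat f(u)\equiv\frac{H(u)-H_0}{u}.
\label{eq:laplace}
\end{equation}
Now insert $\hat f(u)=\int_0^\infty f(\tau)e^{-u\tau}d\tau$. Since $e^{-\tau w^2/(s+\gamma)}/(s+\gamma)$ is the transform in $\tau'$ of $e^{-\gamma\tau'}J_0(2w\sqrt{\tau\tau'})$, we obtain $E=H_0+\T_\gamma[f]$, where
\begin{equation}
\T_\gamma[f](t)=w^2\int_0^t d\tau\int_0^{t-\tau}d\tau'\,
f(\tau)\,e^{-\gamma\tau'}J_0\big(2w\sqrt{\tau\tau'}\big).
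\label{eq:solution}
\end{equation}

\textbf{Dephasing} can be moved out of this kernel. Let $f_*(\tau)=e^{\gamma\tau}f(\tau)$. Then $f(\tau)e^{-\gamma\tau'}=f_*(\tau)e^{-\gamma(\tau+\tau')}$, and so
\[
\T_\gamma[f](t)=e^{-\gamma t}\,\T_0[f_*](t)+\int_0^t\gamma e^{-\gamma t'}\,\T_0[f_*](t')\,dt'.
\]
The weights are nonnegative and sum to one. Hence
\begin{equation}
G\le H_0+\sup_t|\T_0[f_*](t)|,\qquad
\hat f_*(u)=\frac{H_*(u)-H_0}{u-\gamma}.
\label{eq:dephasing}
\end{equation}
Here $H_*(u)=H(u-\gamma)$ describes the same medium with $\gamma_o$ replaced by $\gamma_*=\gamma_o-\gamma\ge0$, and $H_*(\gamma)=H_0$.

\section{Decomposing the Transient: Two-Level Atoms}
\label{sec:two}

By Eq.~\eqref{eq:laplace}, $f$ is the step response of the two-level medium minus its steady-state value. Up to sign, it is the coherent flash of Ref.~\cite{Chalony}. Expanding $e^{-bF}$ shows that $f$ is smooth, with
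\begin{equation}
f(\tau)=1-H_0-b\tau+O(\tau^2).
\label{eq:short}
\end{equation}
We will bound the gain by writing this response as a superposition of simple functions with \textit{positive} weights.

\textbf{For cold atoms}, there is a positive measure $M$ on $(0,\infty)$ such that
\begin{equation}
\hat f_*(u)=\int\frac{e^{-\beta/u}}{u}\,dM(\beta),\qquad \int dM=1-H_0 .
\label{eq:mixture}
\end{equation}
In other words, a damped medium acts as a mixture of undamped media with different column densities $\beta$.

To see this, put $x=1/u$. For $\gamma_*>0$,
\[
H_*(1/x)=\exp\Big(\frac{-bx}{1+\gamma_*x}\Big)
=e^{-b/\gamma_*}\sum_{n\ge0}\frac{(b/\gamma_*)^n}{n!}\,\frac1{(1+\gamma_*x)^n}.
\]
Each factor $(1+\gamma_*x)^{-n}$ is the Laplace transform of a gamma distribution, or of a unit mass at zero if $n=0$. Thus $H_*(1/x)=\int e^{-\beta x}dP(\beta)$, where $P$ is a standard compound Poisson probability distribution. For $\gamma_*=0$, take $P$ to be the unit mass at $b$.

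If $\gamma=0$, then $P$ has mass $e^{-b/\gamma_o}=H_0$ at zero, and removing this mass gives $M$. If $\gamma>0$, then
\[
u\hat f_*(u)=\int\frac{e^{-\beta' x}-e^{-\beta'/\gamma}}{1-\gamma x}\,dP(\beta')
=\int dP(\beta')\int_0^{\beta'} e^{-\beta x}\,e^{-(\beta'-\beta)/\gamma}\,\frac{d\beta}{\gamma},
\]
which again has positive weights. Letting $x\to0$ gives the total mass $1-H_0$.

\textbf{At any temperature}, $f$ is a superposition of cosines. Indeed, $\hat f$ is bounded and $O(1/u)$ in the right half-plane, so $f$ is square integrable. Its cosine transform is $\re\hat f(i\nu)=\im H(i\nu)/\nu$, which is bounded and $O(\nu^{-2})$. Inversion gives
\begin{equation}
f(\tau)=\frac2\pi\int_0^\infty\frac{\im H(i\nu)}{\nu}\cos(\nu\tau)\,d\nu ,
\label{eq:cosine}
\end{equation}
with total weight $f(0)=1-H_0$.

The weights are nonnegative when $\OD\le10$. To check this, note that $H(i\nu)$ has phase $b\int_0^\infty m(\tau)\sin(\nu\tau)\,d\tau$, while $\OD/2=b\int_0^\infty m\,d\tau$. For a Gaussian $m=e^{-a^2\tau^2}$, the ratio of these integrals is $2\mathcal D(\nu/2a)/\sqrt\pi$. Here $\mathcal D$ is Dawson's integral, which satisfies $0\le\mathcal D<0.5411$ on the positive axis~\cite{AS}, so the ratio lies in $[0,0.611]$. Our $m$ is a positive mixture of Gaussians, because
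\[
e^{-\gamma_o\tau}=\int_0^\infty e^{-\gamma_o^2\tau^2/4x}\,\frac{e^{-x}\,dx}{\sqrt{\pi x}} .
\]
The phase therefore lies between $0$ and $0.306\,\OD$, which is below $\pi$ for $\OD\le10$.

\section{The Exact Limit on Transient Gain in Cold EIT Systems}
\label{sec:cold}

\textbf{The upper bound} reduces to a statement about undamped media. Choose the unit of time so that $w=1$. By Eqs.~\eqref{eq:laplace} and \eqref{eq:mixture}, $\T_0[f_*]=\int e_\beta\,dM(\beta)$, where
\begin{equation}
e_\beta(t)=\frac1{2\pi i}\oint\frac{e^{\Phi(s)}\,ds}{s(s^2+1)},\qquad
\Phi(s)=ts-\frac{\beta s}{s^2+1},
\end{equation}
and the contour encloses the three singular points $0,\pm i$. We claim that, for $t,\beta>0$,
\begin{equation}
0\le e_\beta(t)\le2\quad(t\ge\beta),\qquad |e_\beta(t)|\le1\quad(t\le\beta).
\label{eq:lossless}
\end{equation}
By continuity it suffices to treat $\lambda\equiv\beta/t\ne1$.

We integrate along a curve on which $|e^\Phi|=1$. It plays the role of the circle in Bessel's integral, and curves of the same type appear in Biane's work on free convolution~\cite{Biane}. Since
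\[
\re\Phi=\re s\,\Big[t-\beta\,\frac{1+|s|^2}{|s^2+1|^2}\Big],
\]
we take the curve $|s^2+1|^2=\lambda(1+R)$, where $R=|s|^2$. The identity $|s^2+1|^2=(R+1)^2-4(\im s)^2$ turns this into
\begin{equation}
4(\im s)^2=(R+1)(R+1-\lambda),\qquad 4(\re s)^2=\lambda(R+1)-(R-1)^2.
\label{eq:curve}
\end{equation}
The curve is symmetric about both axes. Its first-quadrant part is a simple arc $C$, which we orient by increasing $R$. There are two cases.
\begin{itemize}
\item For $\lambda<1$, $C$ starts on the imaginary axis between $0$ and $i$ and ends on that axis above $i$. The full curve consists of two ovals around $\pm i$. The pole at $0$ lies outside them and contributes its residue, $1$.
\item For $\lambda>1$, $C$ starts on the real axis at $R=\lambda-1$ and ends on the imaginary axis above $i$. The full curve encloses all three singular points.
\end{itemize}

On $C$ write $\Phi=i\varphi$ and $1+s^{-2}=re^{-i\alpha}$, with $\varphi$ real and $0\le\alpha\le\pi$. Then
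\[
\frac{ds}{s(s^2+1)}=-\tfrac12\,d\ln(1+s^{-2})=-\tfrac12\,d\ln r+\tfrac i2\,d\alpha .
\]
The reflection $s\mapsto-\bar s$ preserves $\varphi$ and $r$, and reverses both $\alpha$ and the orientation. The $d\ln r$ terms therefore cancel between the first two quadrants. The lower half-plane supplies the complex conjugate contribution to $e_\beta$, leaving
\begin{equation}
e_\beta(t)=\mathbf 1_{\{\lambda<1\}}+\frac1\pi\int_C\cos\varphi\;d\alpha .
\label{eq:angle}
\end{equation}
It remains to find the total variation of $\alpha$. Equation~\eqref{eq:curve} gives
\begin{align}
\cos\alpha&=\frac{R^2+R-2(\im s)^2}{R\sqrt{\lambda(1+R)}}
=\frac{\sqrt{1+R}\,(R-1+\lambda)}{2R\sqrt\lambda},\\
\frac{d\cos\alpha}{dR}&=\frac{R^2+(1-\lambda)(R+2)}{4R^2\sqrt{\lambda(1+R)}} .
\end{align}
For $\lambda<1$ the derivative is positive, so $\alpha$ falls monotonically from $\pi$ to $0$. For $\lambda>1$ we have $\cos\alpha>0$, and the derivative changes sign at most once. Then $\alpha$ has at most two monotone pieces, both within $[0,\pi/2]$. In either case the variation is at most $\pi$, and Eq.~\eqref{eq:angle} proves Eq.~\eqref{eq:lossless}.

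Combining Eqs.~\eqref{eq:dephasing}, \eqref{eq:mixture} and \eqref{eq:lossless} gives
\begin{equation}
G\le H_0+2(1-H_0)=2-e^{-\OD/2}.
\end{equation}

\textbf{The bound is approached} with a strong control. Restore $w$ and evaluate Eq.~\eqref{eq:solution} at $t=\pi/w$. Laplace inversion gives
\[
\T_0[1]=1-\cos wt,\qquad \T_0[\tau]=\frac{\sin wt-wt\cos wt}{2w}.
\]
Expanding $f$ by Eq.~\eqref{eq:short}, expanding $e^{-\gamma\tau'}$, and using the symmetry between $\tau$ and $\tau'$, we find for a fixed medium
\begin{equation}
E\Big(\frac{2\pi}{\Omega_c}\Big)=2-H_0-\frac{\pi\,[\,b+\gamma(1-H_0)\,]}{\Omega_c}+O(\Omega_c^{-2}).
\label{eq:strong}
\end{equation}
This completes the proof of Eq.~\eqref{eq:main}.

The limiting value has a simple meaning. Before switching, the atoms radiate a forward field $H_0-1$. A fast $2\pi$ rotation on the control transition reverses its sign, and the output becomes $1+(1-H_0)$. This is the analogue of the phase jump of Ref.~\cite{Kwong15}. The upper bound shows that no later ringing or slow-light reshaping can do better.

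For comparison, the uniform OBE model sets $E=1$ in the atomic equations and predicts the output $e^{-b\langle p\rangle}$. The same sign reversal then gives $e^{\OD/2}$. At $\OD=8$ this is about $55$, while the true limit is $1.982$. The discrepancy is thus present at first order in the signal, where there is no saturation or control depletion. The MBE gains reported in Ref.~\cite{MK}, $1.59$ at $\OD\approx2.6$ and about $1.25$ at $\OD=8$, lie below the respective limits $1.727$ and $1.982$.

\section{Gain Limits in Doppler-Broadened Systems}
\label{sec:warm}

We now take $\sigma>0$. The derivation of Eq.~\eqref{eq:strong} did not use $\sigma=0$, so $\sup_{\Omega_c}G\ge2-e^{-\OD/2}$ at every temperature. We prove two upper bounds, with $w=1$, and then turn to weak control fields.

\subsection{The exact limit for $\OD\le10$}

In this range the weights in Eq.~\eqref{eq:cosine} are nonnegative and sum to $1-H_0$. It is therefore enough to show that $g=\T_\gamma[e^{-i\nu\tau}]$ obeys $|g|\le2$ for real $\nu$.

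The transform of $g$ is $1/\{s[(s+\gamma)(s+i\nu)+1]\}$. Hence $x=1-(1+i\nu\gamma)g$ solves
\[
\ddot x+(\gamma+i\nu)\dot x+(1+i\nu\gamma)x=0,\qquad x(0)=1,\quad\dot x(0)=0 .
\]
Direct differentiation gives
\begin{align}
\frac d{dt}\big(|\dot x+\gamma x|^2+|x|^2\big)&=-2\gamma|x|^2,\label{eq:en1}\\
\frac d{dt}\big(|\dot x|^2+|x|^2\big)&\le-2\gamma|\dot x|^2+2\gamma|\nu||x||\dot x|\le\tfrac12\gamma\nu^2|x|^2.\label{eq:en2}
\end{align}
If $|x(t)|\ge1$, then Eq.~\eqref{eq:en1} implies $2\gamma\int_0^t|x|^2dt'\le\gamma^2$, and Eq.~\eqref{eq:en2} implies $|x(t)|^2\le1+\nu^2\gamma^2/4$. So $|x|\le|1+i\nu\gamma|$ at all times, and
\[
|g|\le\frac{1+|x|}{|1+i\nu\gamma|}\le2 .
\]
This proves Eq.~\eqref{eq:main} at any temperature for $\OD\le10$.

Doppler broadening does change the control strength needed to approach the limit. The leading correction in Eq.~\eqref{eq:strong} contains $b$, which is $\OD\,\gamma_o/2$ for cold atoms and about $\OD\,\sigma/\sqrt{2\pi}$ when $\sigma\gg\gamma_o$. For rubidium at $60^\circ$C, $\sigma\approx2\pi\times225$~MHz and $\gamma_o\approx2\pi\times2.9$~MHz, so the required Rabi frequency is roughly sixty times larger. This is consistent with the suppression at fixed control seen in Ref.~\cite{MK}. In a real alkali vapor, such strong fields would also couple other hyperfine levels.

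\subsection{A bound at every optical depth}

At larger depths the cosine weights can change sign. We show that nevertheless
\begin{equation}
G\le6-5e^{-\OD/2}.
\label{eq:six}
\end{equation}
The method is to slice the absorption profile into horizontal layers and bound the response associated with each layer.

\textbf{Frequency representation.} Put $B(u)=u\hat f_*(u)$. The transform of $\T_0[f_*]$ is $B(s+1/s)/[s(s^2+1)]$. It is bounded at $s=\pm i$, is $O(s^{-3})$ at infinity, and behaves as $(1-H_0)/s$ near zero in the right half-plane. Moving the inversion contour to the imaginary axis gives
\begin{equation}
\T_0[f_*](t)=\frac{1-H_0}2+\frac{I[B]}\pi,\qquad
I[B]=\int_0^\infty\frac{\im\big[e^{i\omega t}B(i\omega-i/\omega)\big]}{\omega(1-\omega^2)}\,d\omega .
\label{eq:axis}
\end{equation}
Fold $\omega>1$ onto $0<\omega<1$ by $\omega\mapsto1/\omega$, and set $y=1/\omega-\omega$. Then
\begin{equation}
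I[B]=\int_0^\infty\im\big[e^{i\omega t}B(-iy)-\omega^2e^{it/\omega}B(iy)\big]\frac{dy}{y(1+\omega^2)} .
\label{eq:fold}
\end{equation}
In particular, $|I[B]|\le\int_0^\infty|B(iy)|\,dy/y$ whenever $B(-iy)=\overline{B(iy)}$.

\textbf{Layers.} The absorption profile $A(\nu)=-\ln|H_*(i\nu)|$ is a Voigt or Gaussian profile, so it is even and decreasing in $|\nu|$. For $0<\ell<A(0)$, let $c_\ell$ be the half-width of the interval on which $A>\ell$, and define
\[
L_\ell(u)=\frac1\pi\int_{-c_\ell}^{c_\ell}\frac{d\nu}{u-i\nu}=\frac2\pi\arctan\frac{c_\ell}u,\qquad
K_\ell(u)=\exp\Big[-\int_\ell^{A(0)}\!L_{\ell'}(u)\,d\ell'\Big].
\]
We have $K_{A(0)}=1$ and $|K_\ell|\le1$ for $\re u\ge0$. Also $K_0=H_*$, since $-\ln H_*(u)=\pi^{-1}\int A(\nu)\,d\nu/(u-i\nu)$. Integrating the $\ell$-derivative of $K_\ell(u)/K_\ell(\gamma)$ gives
\begin{equation}
B(u)=\int K_\ell(u)\,k_\ell(u)\,dW(\ell),\qquad
k_\ell(u)=\frac u{u-\gamma}\Big[1-\frac{L_\ell(u)}{L_\ell(\gamma)}\Big],
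\label{eq:layers}
\end{equation}
where $dW=H_0L_\ell(\gamma)\,d\ell/K_\ell(\gamma)$ and $L_\ell(0)=1$. The measure $W$ is positive, and letting $u\to\infty$ shows that its mass is $1-H_0$.

Fix $\ell$ and write $c=c_\ell$. For $y>c$ we have $K_\ell(iy)=e^{i\theta(y)}$, where
\begin{equation}
\theta(y)=\frac2\pi\int_\ell^{A(0)}\artanh\frac{c_{\ell'}}y\,d\ell'
\label{eq:theta}
\end{equation}
is a series in odd powers of $1/y$ with nonnegative coefficients.

\textbf{Replacing $k_\ell$ by a step.} For this paragraph only, measure $y$ and $\gamma$ in units of $c$, and write $\gamma=\cot a$ with $0<a\le\pi/2$. For $y>1$,
\[
|k_\ell(iy)-1|=\frac{y\artanh(1/y)-a\cot a}{a\sqrt{y^2+\cot^2a}}
\le y\artanh\frac1y-1+\frac2{\pi y},
\]
because the denominator is at least $\max(1,ay)$ and $1/a-\cot a\le2/\pi$. For $y<1$,
\[
|k_\ell(iy)|=\frac{y\,|a-\pi/2+i\artanh y|}{a\sqrt{y^2+\cot^2a}}\le\frac{\pi y}2+\artanh y,
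\]
because $y/\sqrt{y^2+\cot^2a}\le\sin a\le a$ and $a\cot a\ge\cos a\ge1-2a/\pi$. Integrating both estimates against $dy/y$ gives
\[
1-\ln2+\frac2\pi+\frac\pi2+\frac{\pi^2}8<3.75 .
\]
Therefore $|I[K_\ell k_\ell]|\le3.75+|Q|$, where
\begin{equation}
Q=\int_c^\infty\frac{\sin\varphi_--\omega^2\sin\varphi_+}{1+\omega^2}\,\frac{dy}y,\qquad
\varphi_-=t\omega-\theta,\quad\varphi_+=\frac t\omega+\theta .
\end{equation}
We split $Q$ at $\omega^2=1/2$.

\textbf{The range $\omega^2<1/2$.} Let this part of the integration range be $0<\omega<\omega_*$. It contributes
\[
\int_0^{\omega_*}\sin\varphi_-\,\frac{d\omega}\omega
+\int_0^{\omega_*}\frac{\omega(\sin\varphi_--\sin\varphi_+)}{1-\omega^2}\,d\omega .
\]
The second integral has modulus at most $\ln2$.

For the first we use the following observation. Suppose $\psi(\omega)$ rises from zero on an interval, with $\omega\psi'$ increasing and $\omega\psi'\ge\kappa\psi$. Then $\int\sin\psi\,d\omega/\omega=\int\sin\psi\,d\psi/(\omega\psi')$ is an alternating sum of decreasing terms. It therefore lies in $[0,\Si(\pi)/\kappa]$, where $\Si(\pi)=\int_0^\pi\sin\psi\,d\psi/\psi<1.852$.

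Since $1/y=\omega/(1-\omega^2)$, Eq.~\eqref{eq:theta} gives
\[
\varphi_-=t_0\omega-\sum_{n\ge1}\theta_n\omega^{2n+1},\qquad\theta_n\ge0,
\]
for some real $t_0$. Let $\omega_0$ and $\omega_1$ be the suprema of the points in $(0,\omega_*)$ at which $\varphi_-'>0$ and $\varphi_->0$, respectively. Both are taken to be zero if $t_0\le0$. If $t_0>0$, then $\sum(2n+1)\theta_n\omega_0^{2n}\le t_0$, with equality unless $\omega_0=\omega_*$. Using $2n+1\le3^n$, we obtain three intervals:
\begin{itemize}
\item On $(0,\omega_0/\sqrt3)$, the function $\omega\varphi_-'$ is increasing and is at least $2t_0\omega/3\ge2\varphi_-/3$. The contribution lies in $[0,\frac32\Si(\pi)]$.
\item We have $\omega_1\le\sqrt3\,\omega_0$, so $(\omega_0/\sqrt3,\omega_1)$ contributes at most $\ln3$ in modulus.
\item On $(\omega_1,\omega_*)$, the observation applies to $-\varphi_-$ with $\kappa=1$, since $-\varphi_-$ is convex and vanishes at the origin. The contribution lies in $[-\Si(\pi),0]$.
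\end{itemize}
The whole range thus contributes at most $\ln2+\frac32\Si(\pi)+\ln3<4.58$ in modulus.

\textbf{The range $\omega^2>1/2$.} Replacing both weights $1/(1+\omega^2)$ and $\omega^2/(1+\omega^2)$ by $1/2$ costs at most $\int_{1/\sqrt2}^1d\omega/\omega<0.35$. We are left with $\int\frac12(\sin\varphi_--\sin\varphi_+)\,dy/y$, in which
\begin{equation}
\tfrac12|\sin\varphi_--\sin\varphi_+|\le\min(1,\;ty/2+\theta).
\label{eq:small}
\end{equation}
Let $D=y\,d/dy$ and $\Theta=-D\theta$. By Eq.~\eqref{eq:theta}, $\theta\le\Theta\le-D\Theta$. The phase derivatives are
\[
\pm D\varphi_\pm=V_\pm-\Theta,\qquad V_+=\frac{ty}{1+\omega^2},\quad V_-=\frac{ty\,\omega^2}{1+\omega^2}.
\]
Both $V_\pm$ lie in $[ty/3,2ty/3]$ and increase with $y$. For $V_-$, this holds because $dV_-/d\omega$ has the sign of $1-4\omega^2-\omega^4<0$. Thus $D\varphi_\pm$ are monotone.

We can now use van der Corput's first-derivative estimate~\cite{Stein} in the form given by the second mean value theorem: if $D\varphi$ is monotone and $|D\varphi|\ge\kappa>0$ on an interval, then $|\int\sin\varphi\,dy/y|\le2/\kappa$ there. The ratio $\Theta/(ty)$ decreases at least as fast as $y^{-2}$, which again gives three intervals:
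\begin{itemize}
\item Where $\Theta\ge2ty$, we have $|D\varphi_\pm|\ge2\Theta/3$, so the part with $\Theta\ge3$ contributes at most $1$. By Eq.~\eqref{eq:small} and $dy/y\le|d\Theta|/\Theta$, the rest contributes at most $\int_0^3\min(1,5\Theta/4)\,d\Theta/\Theta=1+\ln(15/4)$.
\item The interval $ty/8<\Theta<2ty$ has length at most $\ln4$ in $\ln y$.
\item Where $\Theta\le ty/8$, we have $|D\varphi_\pm|\ge5ty/24$, so the part with $ty\ge48/5$ contributes at most $1$. By Eq.~\eqref{eq:small}, the rest contributes at most $\int_0^{48/5}\min(1,5x/8)\,dx/x=1+\ln6$.
\end{itemize}
These terms sum to $4+\ln90<8.50$.

Altogether,
\[
|I[K_\ell k_\ell]|<3.75+4.58+0.35+8.50=17.18 .
\]
At fixed $t$ these integrals converge absolutely, with a bound uniform in $\ell$. This follows from $|\sin\varphi_-|\le t\omega+\theta$, Eq.~\eqref{eq:small}, and $\int_c^\infty\theta\,dy/y\le\pi A(0)/4$. We may therefore insert Eq.~\eqref{eq:layers} into Eq.~\eqref{eq:axis} and exchange the integrals, which gives
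\[
|\T_0[f_*]|\le(1-H_0)\Big(\frac12+\frac{17.18}\pi\Big)<6(1-H_0).
\]
With Eq.~\eqref{eq:dephasing}, this proves Eq.~\eqref{eq:six}.

\subsection{Gain with a weak control}

Doppler averaging washes out single-atom ringing~\cite{MK}, but propagation can restore an overshoot. Take $\gamma=0$, fix $\sigma$, and let $\OD\to\infty$ with $(\gamma_o/\sigma)^3\,\OD\to0$. We show that for any choice of control strengths $0<\Omega_c\le2\sigma$,
\begin{equation}
\liminf G\ \ge\ \max_x\mathcal A(x)=1.274\ldots,\qquad
\mathcal A(x)=\int_{-\infty}^x\mathrm{Ai}(-x')\,dx' .
\label{eq:airy}
\end{equation}
The front $\mathcal A$ and its overshoot are known consequences of third-order dispersion~\cite{Macke,Biondini}. In the homogeneous EIT medium of Ref.~\cite{Macke}, the front arises for a switched signal and a control much stronger than the linewidth. Here the Doppler width supplies the dispersion.

Use units in which $\sigma=1$, so that $w\le1$ and $b\sim\OD/\sqrt{2\pi}$. Define
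\[
Y=[3b(1+w^2)]^{1/3},\qquad t=\frac{b+xY}{w^2},\qquad \omega=\frac{w^2\xi}Y .
\]
With $w$ restored, Eq.~\eqref{eq:axis} reads
\[
E(t)=\frac{1+H_0}2+\frac1\pi\int_0^\infty
\frac{\im\big[e^{i\omega t}(H(-iy)-H_0)\big]}{1-w^2\xi^2/Y^2}\,\frac{d\xi}\xi,
\qquad y=\frac Y\xi-\frac{w^2\xi}Y .
\]
This also holds for $t<0$, where $E=H_0$. Average it in $x$ against the Fej\'er probability kernel whose Fourier transform is $(1-\epsilon|\xi|)_+$. The average cannot exceed $G$, and it restricts the integral to $\xi\le1/\epsilon$.

Integration by parts gives $F(-iy)=i/y+i/y^3+O(\gamma_oy^{-2}+y^{-4})$. Hence, for $\xi\le1/\epsilon$ and uniformly in $w\le1$,
\[
i\omega t-bF(-iy)=i\big(x\xi-\xi^3/3\big)+O\big(\xi^2(\gamma_oY+1/Y)\big).
\]
By hypothesis $\gamma_oY\to0$ and $Y\to\infty$. The term containing $H_0$ is $H_0$ times a bounded Dirichlet integral, so it vanishes in the limit. By dominated convergence the average tends to
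\[
\frac12+\frac1\pi\int_0^{1/\epsilon}(1-\epsilon\xi)\sin\big(x\xi-\xi^3/3\big)\frac{d\xi}\xi .
\]
This is the Fej\'er average of $\mathcal A$ at $x$. Letting $\epsilon\to0$ proves Eq.~\eqref{eq:airy}.

The corresponding intensity gain is $1.62$. The regime is $1\ll\OD\ll(\sigma/\gamma_o)^3$, whose upper scale is about $5\times10^5$ for the rubidium parameters above. We have not estimated the rate of convergence.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the supremum of the weak-signal amplitude gain after a resonant control is switched on is $2-e^{-\OD/2}$. This holds at every optical depth in cold atoms, and for $\OD\le10$ at any temperature. Linear propagation alone replaces the exponential gain of the uniform model by an intensity gain below four. For thicker vapors the supremum lies between $2-e^{-\OD/2}$ and $6$. We do not expect the constant $6$ to be sharp, and whether Eq.~\eqref{eq:main} holds there remains open.

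These limits concern a signal initially in steady state, atoms prepared in $|1\rangle$, and a single step of the control. Initial population in $|2\rangle$ is a further source of overshoot~\cite{Laskar} and is not covered. Resonance is also essential. With a common one-photon detuning, Eq.~\eqref{eq:strong} still holds with a complex $H_0$, and $|2-H_0|$ can approach $3$.

For experiments, the results imply that: (i) an intensity gain above $(2-e^{-\OD/2})^2$ in cold atoms indicates physics outside these assumptions; (ii) raising their optical depth beyond about $8$ increases the attainable amplitude gain by less than one percent; and (iii) in a thick vapor with negligible ground-state dephasing, gain should be sought just after the slow-light delay $4b/\Omega_c^2$.

\end{document}
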